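\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
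\newcommand{\Gmon}{G^{\mathrm{mon}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde{M_0}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A density theorem for arbitrary Mahler equations]{A density theorem for the difference Galois groups of arbitrary Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poulet constructed a Zariski-dense subgroup of the Galois group of a Mahler system which is regular singular at $0$, $1$ and $\infty$. We treat all Mahler systems. To each of them we attach a meromorphic monodromy matrix $M$ and a constant matrix $J$ of finite order. We prove that the \emph{set} of values of $M$ is Zariski-dense in a connected component of the Galois group, and that this component and $J$ generate the group. A positive proportion of the points above a single base point suffices. In the regular singular case, we deduce that Poulet's dense subgroup is the whole Galois group.
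\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\geq 2$ be an integer. A Mahler system of rank $n$ is a functional equation
\begin{equation}\label{eq:Mahler}
Y(z^p)=A(z)Y(z),\qquad A\in\GL_n(\CC(z)).
\end{equation}
The algebraic relations between its solutions are governed by a linear algebraic group $G$, its difference Galois group (see \cite{vdPS97,Roq18}). This paper gives an analytic description of $G$ which is valid for every $A$.

The model for such descriptions is Schlesinger's theorem: the Galois group of a regular singular differential equation is the Zariski closure of its monodromy group. Versions for $q$-difference equations, based on Birkhoff's connection matrix, are due to Etingof \cite{Eti95}, van der Put and Singer \cite{vdPS97} and Sauloy \cite{Sau03}. Ramis and Sauloy \cite{RS15} reached irregular equations with integral slopes by adding Stokes operators. The Mahler case was opened by Poulet \cite{Pou}. Assuming that \eqref{eq:Mahler} is regular singular at $0$, $1$ and $\infty$, she connects $0$ and $\infty$ to $1$ by two matrices. She proves that their values and the three local Galois groupoids generate a Zariski-dense subgroupoid of the Galois groupoid. The solutions at $0$ of arbitrary Mahler equations have since been described by means of Hahn series \cite{Roq25,FP25,FR25}. These solutions are formal, and we know of no published extension of Poulet's theorem to irregular systems.

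We keep Poulet's idea of viewing \eqref{eq:Mahler} near $1$ as a $q$-difference system, but we use no solution at $0$ or $\infty$. Put $z=e^{2\pi\ii x}$, where $x$ lies in the half-plane $U=\{\operatorname{Re}x>0\}$. An explicit local construction gives an invertible matrix $X$, meromorphic on $U$, and a constant matrix $J$ of finite order such that
\[
X(px)\,J=A(z)X(x).
\]
For instance, if $A(1)=I_n$, one can take $J=I_n$ and $X(x)=A(e^{2\pi\ii x/p})A(e^{2\pi\ii x/p^2})\cdots$. The matrix $X$ identifies $G$ with a subgroup of $\GL_n(\CC)$. It is holomorphic and invertible outside the discrete set
\[
\Sigma=\{x\in U\mid e^{2\pi\ii x/p^j}\text{ is a pole of $A$ or of $A^{-1}$ for some }j\geq1\}.
\]
The effect of one turn around $z=0$ is measured by the \emph{monodromy matrix}
\[
M(x)=X(x)^{-1}X(x+1).
\]

The paper is organized as follows. Section \ref{sec:prelim} contains a rationality lemma. In Section \ref{sec:local}, we construct $X$ and $J$ and relate them to $G$. Section \ref{sec:indep} is the heart of the proof. We show there that the matrices $X(x),X(x+\eps),\dots,X(x+r\eps)$, with $\eps$ a new variable, are algebraically independent apart from the relations coming from the function $x$ itself. In Section \ref{sec:density}, the functional equation turns the translation by $1$ into a translation by $\eps=p^{-j}$, and this gives our main result.

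\medskip
\noindent\textbf{Theorem \ref{thm:main}} (case $r=1$). \emph{Let $A\in\GL_n(\CC(z))$ be arbitrary. The matrix $M$ takes its values in one connected component $\Gmon$ of $G$, and $G$ is generated by $\Gmon$ and $J$. Let $a\in U$ and let $S\subset\NN$ be a set of positive upper density such that $a+m,\,a+m+1\notin\Sigma$ for all $m\in S$. Then the set $\{M(a+m)\mid m\in S\}$ is Zariski-dense in $\Gmon$.}
\medskip

One may take $S=\NN$ unless $e^{2\pi\ii a}$ lies in the forward orbit, under $z\mapsto z^p$, of a pole of $A$ or $A^{-1}$. The theorem improves on \cite{Pou} in three ways.
\begin{itemize}
\item Nothing is assumed at $0$, $1$ or $\infty$.
\item The three local groupoids are replaced by one element of finite order, and no Stokes operator is needed.
\item The values of $M$ are dense before any product is taken. This has no analogue for regular $q$-difference systems: Birkhoff's matrix is elliptic, so its values lie on an algebraic curve.
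\end{itemize}
The full theorem also treats $r$ consecutive values of $M$. For $r\geq2$, they are dense in $(\Gmon)^r$ if and only if $\log z$ is transcendental over $\CC(z)(X)$. Finally, in Theorem \ref{thm:rs} we return to Poulet's setting. We show that, for each system, her generators give the Galois group itself, without taking a closure.

\section*{Notations}

We write $\cM$ for the field of meromorphic functions on $U$. It contains $\CC(z)$ and the principal determinations of $\log x$ and $x^\lambda$. We set $\phi f(x)=f(px)$ and $\partial f=f'=df/dx$. Thus $\phi$ is an automorphism of $\cM$, $\phi(z)=z^p$ and $\partial\phi=p\,\phi\partial$. A matrix is \emph{regular} at a point if it is holomorphic and invertible there. If $Y$ is a matrix, $\trdeg_kY$ is the transcendence degree over $k$ of the field generated by its entries.

The identity component of an algebraic group $G$ is $G^\circ$. Lie algebras are denoted by gothic letters, and $\dot\rho$ is the differential at the identity of a map $\rho$. The upper density of $S\subset\NN$ is $\limsup_{T\to\infty}|S\cap[0,T)|/T$.

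We denote by $\mathcal{E}$ the category of systems \eqref{eq:Mahler}. A morphism from $A$ to $B$ is a matrix $R$ over $\CC(z)$ with $\phi(R)A=BR$. This is a neutral Tannakian category over $\CC$ \cite[\S2.1]{Pou}, and $\langle A\rangle$ is the Tannakian subcategory generated by $A$.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Some fields of meromorphic functions}

We use the following subfields of $\cM$:
\begin{itemize}
\item $K=\bigcup_{l\geq1}\CC(z^{1/l})$, where $z^{1/l}=e^{2\pi\ii x/l}$;
\item the field $\cP$ of functions having a positive integer as a period, and its subfield $\cP_1$ of $1$-periodic functions;
\item the field $\cI$ of functions fixed by a positive power of $\phi$, and its subfield $\cI_1$ of functions fixed by $\phi$;
\item the compositum $\cF=\cP\cI$, and $\cB=\cF(\log x,\ x^\lambda\mid\lambda\in\CC)$.
\end{itemize}
Periodic functions extend meromorphically to $\CC$, so $\cP_1$ is the field of meromorphic functions of $z\in\CC^\star$. The extensions $\cP/\cP_1$ and $\cI/\cI_1$ are algebraic, and $K\cap\cI=\CC$. The field $\cB$ is stable under $\phi^{\pm1}$. It is also stable under $\partial$, because $x\partial$ preserves $\cI$. It contains every $f\in\cM$ such that $\phi^hf-\lambda f\in\CC$ for some $h\geq1$ and $\lambda\in\CC^\star$.

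The fields $K,\cP,\cI,\cF,\cB$ do not change if we replace $p$ by $p^h$ and the coordinate $x$ by $x/l$. We call this operation \emph{rescaling}.

\begin{lem}\label{lem:algclosed}
The field $K$ is algebraically closed in $\cM$.
\end{lem}

\begin{proof}
If $f$ is algebraic over $\CC(z)$, the functions $f(x+m)$, $m\in\NN$, are roots of one polynomial. So $f$ has an integer period $l$. It is then an algebraic and single-valued function of $z^{1/l}$, hence a rational one.
\end{proof}

\subsection{A rationality lemma}

Rand\'e proved that a Mahler function which is meromorphic on $\CC$ is rational \cite{Ran92,BCR13}. We need a variant for subspaces, with no condition at $z=0$.

\begin{lem}\label{lem:rational}
Let $B\in\GL_n(\CC(z))$ and let $W\subset\cP_1^n$ be a $\cP_1$-subspace with $\phi(W)\subset BW$. Then $W$ is defined over $\CC(z)$. Moreover, every solution $v\in\cP_1^n$ of $\phi(v)=Bv$ is rational.
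\end{lem}

\begin{proof}
The second assertion follows from the first one, applied to the line spanned by $(1,v)$. Taking an exterior power, we may assume that $W$ is a line. By Weierstrass' theorem, it is spanned by a nowhere vanishing holomorphic map $f:\CC^\star\to\CC^n$. Multiplying $B$ by a scalar, we may assume that its entries are polynomials. Then $Bf=u\,\phi(f)$, where $u\neq0$ is holomorphic on $\CC^\star$.

For a nonzero holomorphic function or vector $w$ on $\CC^\star$, put
\[
m_w(s)=\int_0^1\bigl(\log\|w(e^{s+2\pi\ii y})\|+\log\|w(e^{-s+2\pi\ii y})\|\bigr)\,dy .
\]
This function is even and convex, hence nondecreasing for $s\geq0$. For $s\geq1$ we have $m_u(s)+m_f(ps)\leq m_f(s)+O(s)$, and $m_u$ is bounded below. Therefore $m_f(s)=O(s)$.

If $w\neq0$ is a $\CC$-linear combination of the coordinates $f_i$, it follows that $m_w(s)=O(s)$. By Jensen's formula, $w$ has finitely many zeros. So a nonconstant quotient $f_i/f_j$ takes each value finitely often, and it is rational by Picard's great theorem.
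\end{proof}

\section{Solutions at \texorpdfstring{$1$}{1} and the Galois Group}\label{sec:local}

\subsection{Frames}

Let $\kappa\geq1$ be an integer, $t=x^{1/\kappa}$ and $q=p^{1/\kappa}$, so that $\phi(t)=qt$. Let $\mathcal{E}_\kappa$ be the full subcategory of $\mathcal E$ formed by the systems $A$ for which there is $T\in\GL_n(\CC(\{t\}))$ such that
\begin{equation}\label{eq:triang}
B=\phi(T)^{-1}AT\ \text{ is upper triangular with diagonal }(c_1t^{\mu_1},\dots,c_nt^{\mu_n}),
\end{equation}
where $c_i\in\CC^\star$ and $\mu_1\leq\dots\leq\mu_n$ are integers. By the slope filtration theorem (\cite{Sau04a}, see also \cite[\S2]{RS15}), these are the systems whose slopes at $x=0$ lie in $\frac1\kappa\ZZ$. Thus every system belongs to some $\mathcal{E}_\kappa$, and $\mathcal{E}_\kappa$ is stable under direct sums, tensor products, duals and subquotients. We fix $\kappa$ with $A\in\mathcal{E}_\kappa$.

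The next construction is a variant of Sauloy's algebraic summation \cite{Sau04b}. Let $\cO$ be the ring of germs of holomorphic functions on punctured discs $0<|t|<r$. The function $\Theta(t)=\sum_{m\in\ZZ}q^{-m(m+1)/2}t^m$ satisfies $\phi(\Theta)=t\Theta$ and vanishes only on $-q^{\ZZ}$.

\begin{defin}
A \emph{frame} of $A$ is a matrix $F=TDV$, with $T$ as in \eqref{eq:triang}, $D=\diag(\Theta^{\mu_1},\dots,\Theta^{\mu_n})$ and $V\in\GL_n(\cO)$, such that $C=\phi(F)^{-1}AF$ is constant.
\end{defin}

\begin{lem}
Frames exist. Every frame extends to an element of $\GL_n(\cM)$ which is regular outside $\Sigma$.
\end{lem}

\begin{proof}
Multiplying the columns of $T$ by powers of $t$, we may assume that $1\leq|c_i|<q$. The matrix $\phi(D)^{-1}BD$ is upper triangular with diagonal $(c_i)$, and its entries $t^{-\mu_i}\Theta^{\mu_j-\mu_i}B_{ij}$ lie in $\cO$. We look for upper triangular matrices $V$ and $C$, with diagonals $(1)$ and $(c_i)$, such that $\phi(V)C=\phi(D)^{-1}BD\,V$. For $i<j$, this reads
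\[
c_j\phi(V_{ij})-c_iV_{ij}+C_{ij}=b,
\]
where $b=\sum_mb_mt^m\in\cO$ involves only entries of $V$ and $C$ closer to the diagonal. We take $C_{ij}=b_0$ and $V_{ij}=\sum_{m\neq0}b_mt^m/(c_jq^m-c_i)$. This series converges because its denominators are bounded away from $0$.

A frame is regular at all points of $U$ close enough to $0$. The relation $F(x)=A(e^{2\pi\ii x/p})F(x/p)C^{-1}$ gives the second assertion.
\end{proof}

\subsection{A fibre functor}

Fix a $\QQ$-subspace $\Lambda\subset\CC$ which contains $\mathbb{R}$ and is complementary to $\frac{2\pi\ii}{\log p}\QQ$. Each element of $\CC^\star$ is uniquely of the form $\zeta p^\lambda$, with $\zeta$ a root of unity and $\lambda\in\Lambda$. Working on generalized eigenspaces, we can write each $C\in\GL_n(\CC)$ uniquely as
\[
C=J\,p^{L},\qquad J\text{ of finite order},\quad JL=LJ,\quad\operatorname{Sp}(L)\subset\Lambda .
\]
This decomposition is compatible with intertwiners and with tensor products. Given a frame $F$, we set
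\[
X=F\,x^L,\qquad\text{so that}\qquad\phi(X)J=AX .
\]
We call $X$ a \emph{normalized solution} of $A$, and we let $\omega(A)\subset\cM^n$ be the $\CC$-span of its columns.

\begin{prop}\label{prop:fibre}
The space $\omega(A)$ does not depend on the frame. The functor $\omega$ is a fibre functor on $\mathcal{E}_\kappa$, and the matrices $J$ define a tensor automorphism of $\omega$.
\end{prop}

\begin{proof}
Let $R:A\to\bar A$ be a morphism. Choose any frames, and mark the data of $\bar A$ with a bar. The matrix $P=\bar T^{-1}RT$ satisfies $\phi(P)B=\bar BP$. We claim that $P_{ij}=0$ whenever $\bar\mu_i>\mu_j$. A counterexample with $i-j$ maximal would satisfy $c_jt^{\mu_j}\phi(P_{ij})=\bar c_it^{\bar\mu_i}P_{ij}$, which is impossible by comparing valuations.

Hence $\bar D^{-1}PD$ has entries in $\cO$, and so has $\bar F^{-1}RF=\sum_mS_mt^m$. Its coefficients satisfy $S_m\,q^mC=\bar CS_m$. So only finitely many are nonzero, and $S_mJ=\bar JS_m$ and $S_m(L+m/\kappa)=\bar LS_m$. Therefore
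\begin{equation}\label{eq:morph}
\bar X^{-1}RX=\sum_mS_m
\end{equation}
is constant and intertwines $J$ and $\bar J$. This proves functoriality and, for $R=I_n$, independence of the frame.

Direct sums and Kronecker products of frames are frames, after a reordering of the basis in \eqref{eq:triang}. So $\omega$ and $J$ are compatible with tensor products. Finally, $\omega$ is exact and faithful because $\omega(A)\otimes_\CC\cM=\cM^n$.
\end{proof}

The Galois group of $A$ is $G=G_A=\operatorname{Aut}^\otimes(\omega|_{\langle A\rangle})$. We embed it in $\GL_n(\CC)$ by means of the basis $X$. It contains $J$.

We recall some standard facts (\cite[Theorem 3.2]{DM82}, \cite[\S1.4]{vdPS97}). On $\langle A\rangle$, the tensor isomorphisms from $\omega\otimes\CC(z)$ to the forgetful functor form a closed subscheme $Z$ of $\GL_n$ over $\CC(z)$. It is a torsor for the right action of $G$. Its coordinate ring $\cR$, with $\phi$ acting on the matrix of coordinates by $\phi(Y)=AY$, is the Picard--Vessiot ring. It is a union of difference modules belonging to $\langle A\rangle$, and it corresponds to the regular representation of $G$. In particular, $\cR$ is \emph{simple} (its only $\phi$-stable ideals are $0$ and $\cR$), and $\cR^\phi=\CC$.

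By construction, $X\in Z(\cM)$. Since $Z$ is defined over $\CC(z)$, we also have $X(x+m)\in Z(\cM)$ for $m\in\NN$. Hence $X(x)^{-1}X(x+m)\in G(\cM)$. As $\cM$ is a field, $M=X(x)^{-1}X(x+1)$ lies in a single connected component of $G$, which we denote by $\Gmon$.

\begin{prop}\label{prop:trdeg}
We have $\trdeg_{\cF}X=\trdeg_{\CC(z)}X=\dim G$. The group $G$ is generated by $\Gmon$ and $J$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rational} to the finite dimensional submodules of $\cR$. It shows that $\cR_1=\cP_1\otimes_{\CC(z)}\cR$ is simple and that $\cR_1^\phi=\CC$. Let $h$ be the order of $J$, and let $\phi$ act on $\cM^{\ZZ/h\ZZ}$ by $(f_j)_j\mapsto(\phi f_{j+1})_j$. The homomorphism
\[
\iota:\cR_1\to\cM^{\ZZ/h\ZZ},\qquad P\mapsto\bigl(P(XJ^j)\bigr)_j
\]
commutes with $\phi$.

We claim that $\cI_1\otimes_\CC\cR_1\to\cM^{\ZZ/h\ZZ}$ is injective. Otherwise, take a shortest nontrivial relation $\sum_ic_i\,\iota(P_i)=0$, with $c_i\in\cI_1$ linearly independent over $\CC$. For these $c_i$, the possible values of $P_1$ form a nonzero $\phi$-stable ideal, so we may assume that $P_1=1$. Applying $\phi$ and subtracting, we get $\phi(P_i)=P_i$ for all $i$. Thus $P_i\in\CC$, a contradiction.

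Consequently, the points $XJ^j$ are Zariski-dense in $Z$ over $\cP_1\cI_1$. Since $\cF$ is algebraic over this field, the first assertion follows.

The scheme $Z/G^\circ$ is finite over $\CC(z)$. Its $\cM$-points $X\gamma G^\circ$, $\gamma\in G$, are defined over $K$ by Lemma \ref{lem:algclosed}. By density, each of them is a Galois conjugate of some $XJ^jG^\circ$. The Galois group of $\CC(z^{1/l})/\CC(z)$ is generated by $x\mapsto x+1$. So $X\gamma G^\circ=X(x+m)J^jG^\circ$ for some $m\geq1$, that is, $\gamma\in(\Gmon)^mJ^j$, where the power denotes a product in $G$.
\end{proof}

\subsection{The constant part of a system}

A subobject of a constant system $C\in\GL_n(\CC)$ is a map $W$ from $\mathbb{P}^1$ to a Grassmannian such that $W(z^p)=CW(z)$. Comparing degrees shows that $W$ is constant. So every object of $\langle C\rangle$ is isomorphic to a constant system. For the frame $I_n$, the normalized solution is $x^L$, and $G_C$ is the Zariski closure of $C^{\ZZ}$.

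For any constant system $C$, the kernel of $G_{A\oplus C}\to G_C$ is a closed normal subgroup of $G=G_A$. It decreases when a summand is added to $C$. We denote by $N$ the smallest of these kernels. It acts trivially on the constant objects of $\langle A\rangle$.

\begin{prop}\label{prop:N}\leavevmode
\begin{enumerate}
\item[(i)] The group $G/N$ has a Zariski-dense cyclic subgroup. If $N=1$, then $A$ is isomorphic to a constant system.
\item[(ii)] We have $\trdeg_\cB X=\dim N$. The field $\CC(z)(X)$ contains $\dim G/N$ algebraically independent functions taken among $\log x$ and the $x^\lambda$.
\item[(iii)] We can write $X=Tg$, where $T\in\GL_n(K)$ and $g\in G^\circ(\cM)$ is a generic point of $G^\circ$ over $\cF$. The image of $g$ in $G/N$ is defined over $\cB$. If $J^h=I_n$, then $\phi^h(g)g^{-1}\in G^\circ(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $C$ large enough, $G/N$ is a quotient of $G_C$. A faithful representation $\rho$ of $G/N$ therefore corresponds to an object of $\langle A\rangle$ which is isomorphic to a constant system $C_0=J_0p^{L_0}$. This gives (i).

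Evaluation at the object $C_0$ is a morphism $\varpi$ from $Z$ to a general linear group, defined over $\CC(z)$. It satisfies $\varpi(Y\gamma)=\varpi(Y)\rho(\gamma)$ and $\varpi(X)=x^{L_0}$. The entries of $x^{L_0}$ generate the same field as some of the $x^\lambda$, possibly together with $\log x$. Their transcendence degree is $\dim G/N$ by Proposition \ref{prop:trdeg}. If $X_C$ is the normalized solution of a large constant system $C$, the same proposition gives
\[
\trdeg_{\cF(X_C)}X=\dim G_{A\oplus C}-\dim G_C=\dim N .
\]
The fields $\cF(X_C)$ have union $\cB$, whence (ii).

The fibre of $Z\to Z/G^\circ$ through $X$ is a $G^\circ$-torsor over $K$. The field $K$ is $C_1$ by Tsen's theorem. Over a perfect $C_1$ field, every torsor under a connected linear group has a rational point \cite[Theorem 1.9]{Ste65}. Let $T$ be such a point and put $g=T^{-1}X$. Then $g$ is generic by Proposition \ref{prop:trdeg}, and $\rho(g)=\varpi(T)^{-1}x^{L_0}$. The last assertion holds because $\phi^h(X)X^{-1}\in\GL_n(\CC(z))$.
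\end{proof}

\section{Algebraic Independence of Translates}\label{sec:indep}

\subsection{A module of differential forms}

We linearize algebraic relations by means of K\"ahler differentials, as in the work of Ax \cite{Ax71}. Let $d:\cM\to\Omega=\Omega_{\cM/\cB}$ be the universal $\cB$-linear derivation. Functions are algebraically independent over $\cB$ if and only if their differentials are linearly independent over $\cM$. Since $\phi^{\pm1}$ and $\partial$ preserve $\cB$, they act on $\Omega$ by
\[
\phi(f\,du)=\phi(f)\,d\phi(u),\qquad\partial(f\,du)=f'\,du+f\,d(u').
\]
The relation $\partial\phi=p\,\phi\partial$ still holds on $\Omega$.

\begin{defin}
A \emph{Mahler matrix} is a matrix $Y\in\GL_n(\cM)$ such that $\phi^h(Y)Y^{-1}\in\GL_n(K)$ for some $h\geq1$. We denote by $\cA_Y\subset\Omega$ the $K$-span of the entries of $dY\,Y^{-1}$, and by $\cA$ the union of all the $\cA_Y$.
\end{defin}

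This union is directed, because a direct sum of Mahler matrices is a Mahler matrix. After rescaling, a Mahler matrix $Y$ solves a system \eqref{eq:Mahler}. With the notation of Proposition \ref{prop:N} for that system,
\begin{equation}\label{eq:reduced}
Y=Tgc,\qquad T\in\GL_n(K),\quad c=X^{-1}Y\in\GL_n(\cI).
\end{equation}

\begin{lem}\label{lem:forms}\leavevmode
\begin{enumerate}
\item[(i)] The form $\xi=dg\,g^{-1}$ belongs to $\fn\otimes_\CC\Omega$. Its coordinates in a basis of $\fn$ span $\cA_Y$ over $K$ and are linearly independent over $\cM$.
\item[(ii)] The map $\cM\otimes_K\cA\to\Omega$ is injective, and $\partial\cA\subset\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $g$ in $G/N$ is defined over $\cB$, so $\xi\in\fn\otimes\Omega$. We have $dY\,Y^{-1}=T\xi T^{-1}$. The $\dim N$ coordinates of $\xi$ span an $\cM$-space of dimension $\trdeg_\cB X=\dim N$. This proves (i) and the injectivity in (ii).

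If $\phi^h(Y)=BY$, then
\[
\hat Y=\begin{pmatrix}Y&0\\Y'&Y/x\end{pmatrix}\quad\text{satisfies}\quad\phi^h(\hat Y)=\begin{pmatrix}B&0\\p^{-h}B'&p^{-h}B\end{pmatrix}\hat Y .
\]
So $\hat Y$ is a Mahler matrix. Since $x\in\cB$, the lower left block of $d\hat Y\,\hat Y^{-1}$ is $\partial(dY\,Y^{-1})$.
\end{proof}

\begin{lem}\label{lem:inhom}
Let $h\geq1$, $\nu\in\CC^\star$ and $\beta\in K$. If the equation $\phi^h(y)=\nu y+\beta$ has a solution in $\cM$ which is algebraic over $\cB$, then $\beta\in(\phi^h-\nu)K+\CC$.
\end{lem}

\begin{proof}
After rescaling, $h=1$ and $\beta\in\CC(z)$. The system $A=\left(\begin{smallmatrix}\nu&\beta\\0&1\end{smallmatrix}\right)$ has the solution $\left(\begin{smallmatrix}x^\lambda&y\\0&1\end{smallmatrix}\right)$, where $p^\lambda=\nu$. So its group $N$ is finite. This group is also unipotent, since it acts trivially on the constant subobject $(\nu)$ and on the quotient $(1)$. Hence $N=1$, and $\phi(R)C=AR$ with $C$ constant and $R\in\GL_2(\CC(z))$.

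As the subobjects of $C$ are constant, we may take $R$ and $C$ upper triangular. A diagonal entry $r$ of $R$ satisfies $\phi(r)/r\in\CC$, so it is constant. We may thus assume that $R=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and then $\beta=\phi(s)-\nu s+C_{12}$.
\end{proof}

\subsection{Absence of torsion}

Recall that a finitely generated module over the Euclidean ring $K[\partial]$ is the direct sum of a free module and of its torsion submodule, and that the latter has finite dimension over $K$. The next proposition is a hypertranscendence statement in the spirit of \cite{HS08,ADH21}. The first step of its proof follows Sch\"afke and Singer \cite{SS19}.

\begin{prop}\label{prop:torsion}
The $K[\partial]$-module $\cA$ is torsion-free.
\end{prop}

\begin{proof}
Suppose that the torsion submodule $\mathcal T$ of some $K[\partial]\cA_Y$ is nonzero. A positive power $\sigma=\phi^h$ maps $\cA_Y$ onto itself, hence $\mathcal T$ onto itself. Put $Q=p^h$.

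\smallskip
\emph{Step 1. There are $\eta\in\mathcal T\setminus\{0\}$ and $\lambda\in\CC^\star$ such that $\partial\eta=0$ and $\sigma\eta=\lambda\eta$.}

In a basis of $\mathcal T$, the operators $\partial$ and $\sigma$ act on coordinate vectors by $v\mapsto v'-Pv$ and $v\mapsto B(x)v(Qx)$. Here $P$ and $B$ have entries in $K$, with a common period $l\geq1$, and $B$ is invertible. Since $\partial\sigma=Q\sigma\partial$, the operator $\sigma$ maps the germs of meromorphic solutions of $v'=Pv$ at $Qx_0$ bijectively to those at $x_0$.

Consider the set of points of $\CC$ at which there is no meromorphic fundamental system. It is closed, discrete, $l$-periodic and stable under division by $Q$. So it is empty, and the solutions meromorphic on $\CC$ form a $\CC$-space of dimension $\dim_K\mathcal T$.

On this space, the translation $\tau$ by $l$ satisfies $\tau\sigma=\sigma\tau^Q$. Hence the eigenvalues of $\tau$ are roots of unity. The solutions with entries in $\cP$ thus form a nonzero $\sigma$-stable subspace, which contains an eigenvector of $\sigma$. By Lemma \ref{lem:rational}, applied after rescaling, this eigenvector has entries in $K$.

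\smallskip
\emph{Step 2. After replacing $\sigma$, $Q$ and $\lambda$ by a common power, we can write}
\begin{equation}\label{eq:eta}
\eta=dw+\sum_{j=1}^kc_j\frac{df_j}{f_j},\qquad\sigma w=\lambda w+b,\qquad\sigma f_j=a_jf_j,
\end{equation}
\emph{with $w\in\cM$, $f_j\in\cM^\star$, $c_j\in\CC$, $b\in K$ and $a_j\in K^\star$, and with $k=0$ unless $\lambda=1$.}

Enlarge $Y$ so that $\eta\in\cA_Y$, and write $Y$ as in \eqref{eq:reduced}. Passing to a power of $\sigma$, we may assume that $\gamma=\sigma(g)g^{-1}\in G^\circ(K)$. By Lemma \ref{lem:forms}, there is $\ell\in\fn^*\otimes K$ such that
\[
\eta=\ell(\xi)=(\ell\circ\Ad g)(g^{-1}dg).
\]
The coordinates of $g^{-1}dg$ are fixed by $\sigma$ and linearly independent over $\cM$. So $\sigma$ multiplies each coordinate of $\ell\circ\Ad g$ by $\lambda$, and the quotients of these coordinates lie in $K(g)\cap\cI$. As $g$ is generic over $\cF$, this intersection is $K\cap\cI=\CC$. Thus $\ell\circ\Ad g$ is proportional to a constant form $\ell_0\neq0$.

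By genericity again, the same holds with any point of $G^\circ$ in place of $g$. Hence $\ell=u\ell_0$ with $u\in K^\star$, and $\ell_0\circ\Ad=\chi\ell_0$ for a character $\chi$ of $G^\circ$. We have $\sigma(u\chi(g))=\lambda u\chi(g)$. Therefore $\sigma(u)\chi(\gamma)=\lambda u$ and $\chi(g)\in\cB$. The latter gives $\dot\chi(\xi)=0$, so $\chi$ is trivial on $N^\circ$.

By Proposition \ref{prop:N}(i), the group $G^\circ/N^\circ$ is commutative and its unipotent part has dimension at most $1$. Lemma \ref{lem:group} of the appendix gives $\ell_0=\dot\psi+\sum_jc_j\dot\chi_j$ on $\fn$. Put $w=u\psi(g)$ and $f_j=\chi_j(g)$. Since $\dot\chi(\xi)=0$, we have
\[
dw=u\dot\psi(\xi),\qquad\frac{df_j}{f_j}=\dot\chi_j(\xi),\qquad\sigma w=\lambda w+\sigma(u)\psi(\gamma),\qquad\sigma f_j=\chi_j(\gamma)f_j .
\]
If some $\chi_j$ occurs, then $\chi=1$ and $\sigma u=\lambda u$. This forces $u\in\CC^\star$ and $\lambda=1$, and we absorb $u$ into the $c_j$. This proves \eqref{eq:eta}.

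\smallskip
\emph{Step 3. We have $\eta=0$, which is a contradiction.}

Choose \eqref{eq:eta} with $k$ minimal. The $c_j$ are then linearly independent over $\QQ$, since otherwise we could regroup the terms along a basis of $\sum_j\ZZ c_j$. Put $y=w'+\sum_jc_jf_j'/f_j$. Then $dy=\partial\eta=0$, so $y$ is algebraic over $\cB$. Moreover, $Q\sigma y-\lambda y=b'+\sum_jc_ja_j'/a_j$. Lemma \ref{lem:inhom} gives $s\in K$ such that
\begin{equation}\label{eq:tele}
b'+\sum_jc_j\frac{a_j'}{a_j}\in Q\,\sigma s-\lambda s+\CC .
\end{equation}
Let $\varrho(x_0)$ be the residue of $s$ at $x_0\in\CC$. The function $\varrho$ is periodic, and its support is finite modulo a period. Taking residues in \eqref{eq:tele}, we get
\begin{equation}\label{eq:res}
\sum_jc_j\ord_{x_0}(a_j)=\varrho(Qx_0)-\lambda\varrho(x_0).
\end{equation}

Suppose that $k\geq1$, so that $\lambda=1$. Choose a $\QQ$-linear map $\CC\to\QQ$ which kills $c_2,\dots,c_k$, sends $c_1$ to an integer $m\geq1$, and sends the values of $\varrho$ to integers. It transforms $\varrho$ into the order function of some $v\in K^\star$. By \eqref{eq:res}, the function $a_1^mv/\sigma v\in K$ has no zero and no pole in $\CC$. So it equals $cz^\nu$ with $c\in\CC^\star$ and $\nu\in\QQ$. Then $f_1^m/(vz^{\nu/(Q-1)})$ is an eigenvector of $\sigma$, and so it lies in $\cB$. Hence $df_1=0$, which contradicts the minimality of $k$.

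Thus $k=0$. By \eqref{eq:res}, the support of $\varrho$ is stable under division by $Q$. Being closed, discrete and periodic, it is empty. So $s\in s_0'+\CC$ for some $s_0\in K$. By \eqref{eq:tele}, the periodic function $b-\sigma s_0+\lambda s_0$ has a constant derivative, hence it is constant. Therefore $(\sigma-\lambda)(w-s_0)\in\CC$. It follows that $w\in\cB$ and $\eta=dw=0$.
\end{proof}

\subsection{Translation by a new variable}

For $f\in\cM$ and $k\in\NN$, we identify $f(x+k\eps)$ with its Taylor series $e^{k\eps\partial}f\in\cM[[\eps]]$.

\begin{prop}\label{prop:formal}
Let $u_1,\dots,u_e$ be entries of a Mahler matrix $Y$ which are algebraically independent over $\cB$. Then the series $u_i(x+k\eps)$, for $1\leq i\leq e$ and $k\in\NN$, are algebraically independent over $\cB((\eps))$.
\end{prop}

\begin{proof}
Applied to each coefficient, $d$ gives a derivation $\cM((\eps))\to\Omega((\eps))$ which kills $\cB((\eps))$. It is therefore enough to show that the forms $e^{k\eps\partial}du_i$ are linearly independent over $\cM[[\eps]]$.

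By Proposition \ref{prop:torsion}, the module $K[\partial]\cA_Y$ has a basis $\eta_1,\dots,\eta_s$. By Lemma \ref{lem:forms}(ii), the forms $\partial^j\eta_l$ are linearly independent over $\cM$. Let $\zeta$ be an indeterminate. We identify the $\cM$-span of these forms with $\cM[\zeta]^s$, sending $\partial^j\eta_l$ to $\zeta^j$ times the $l$-th basis vector. Then $\partial$ becomes $\partial/\partial x+\zeta$. Each $du_i$ becomes a vector $P_i(x,\zeta)$, and $e^{k\eps\partial}du_i$ becomes $e^{k\eps\zeta}P_i(x+k\eps,\zeta)$.

A linear relation with coefficients $c_{ki}\in\cM[[\eps]]$ thus gives
\[
\sum_ke^{k\eps\zeta}\Bigl(\sum_ic_{ki}P_i(x+k\eps,\zeta)\Bigr)=0\qquad\text{in }\cM((\eps))[[\zeta]]^s .
\]
The inner sums are polynomials in $\zeta$. Over a field of characteristic $0$, exponentials with distinct exponents are linearly independent over the polynomials. So each inner sum vanishes. The $P_i$ are linearly independent over $\cM$, so the matrix of their coefficients has a nonzero minor of size $e$. This minor stays nonzero when $x$ is replaced by $x+k\eps$. Hence all the $c_{ki}$ vanish.
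\end{proof}

Fix $r\geq0$. On the convex open set $U_r=\{(x,\eps)\in\CC^2\mid x\in U,\ x+r\eps\in U\}$, consider
\[
\bX(x,\eps)=\bigl(X(x),X(x+\eps),\dots,X(x+r\eps)\bigr).
\]
Let $\cP^{(2)}$ be the field of meromorphic functions on $U_r$ having a positive integer as a period in $x$. These functions extend meromorphically to $\CC^2$. Expansion in $\eps$ embeds the meromorphic functions on $U_r$ in $\cM((\eps))$, and it sends $\cP^{(2)}$ into $\cP((\eps))$.

\begin{prop}\label{prop:twovar}
Assume that $A=A^\flat\oplus(p)$ and $X=\diag(X^\flat,x)$, where $X^\flat$ is a normalized solution of $A^\flat$. Then
\[
\trdeg_{\cP^{(2)}}\bX\geq1+(r+1)(\dim G-1).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:N}(ii), the field $\CC(z)(X)$ contains algebraically independent functions $x,v_1,\dots,v_s$, where $s=\dim G/N-1$ and each $v_i$ is $\log x$ or a power $x^{\lambda_i}$. The number $1$ and the $\lambda_i$ are linearly independent over $\QQ$. So the numbers $e^{2\pi\ii\lambda_i}$ are multiplicatively independent.

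The function $x$ is transcendental over $\cP^{(2)}$. Analytic continuation around the line $x+k\eps=0$ fixes $\cP^{(2)}(x)$ and the $v_i(x+k'\eps)$ with $k'\neq k$. It multiplies $(x+k\eps)^{\lambda_i}$ by $e^{2\pi\ii\lambda_i}$ and adds $2\pi\ii$ to $\log(x+k\eps)$. The orbit of the tuple $(v_i(x+k\eps))_{i,k}$ under these operations is Zariski-dense in affine space. Hence these $(r+1)s$ functions are algebraically independent over $\cP^{(2)}(x)$.

All the functions considered so far lie in $\cB((\eps))$. Propositions \ref{prop:N}(ii) and \ref{prop:formal} give $(r+1)\dim N$ entries of $\bX$ which are algebraically independent over $\cB((\eps))$. The total is $1+(r+1)(s+\dim N)$.
\end{proof}

\section{The Density Theorems}\label{sec:density}

\subsection{From functions to values}

We use Szemer\'edi's theorem \cite{Sze75}: given $\delta>0$ and $\rho\geq1$, if $k_0$ is large enough, then every subset of $\{1,\dots,k_0\}$ with at least $\delta k_0$ elements contains an arithmetic progression of length $\rho$.

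\begin{prop}\label{prop:special}
Let $r\geq0$ and $a\in U$. Let $S\subset\NN$ be a set of positive upper density such that $a+m,\dots,a+m+r\notin\Sigma$ for all $m\in S$. Let $W$ be the Zariski closure of $\{\bX(a+m,1)\mid m\in S\}$ in $\GL_n(\CC)^{r+1}$. Then $\dim W\geq\trdeg_{\cP^{(2)}}\bX$.
\end{prop}

\begin{proof}
Let $e=\trdeg_{\cP^{(2)}}\bX$, let $D\geq1$ and put $\rho=\binom{D+e}{e}$. Let $v(\bX)$ be the vector of all monomials of degree at most $D$ in the entries of $\bX$. It suffices to find $\rho$ elements $m\in S$ for which the vectors $v(\bX(a+m,1))$ are linearly independent. Indeed, the Hilbert function of $W$ is then at least $\binom{D+e}{e}$ for every $D$.

\smallskip
\emph{Nonzero determinants.} Choose a vector $f$ made of $\rho$ coordinates of $v(\bX)$ which are linearly independent over $\cP^{(2)}$. For $l\geq1$, put
\[
\Delta_l(x,\eps)=\det\bigl(f(x+jl,\eps)\bigr)_{0\leq j<\rho}.
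\]
This function is not identically zero. Otherwise, the vectors $f(x+jl,\eps)$, $j\in\NN$, would span a proper subspace, over the meromorphic functions, which is stable under $x\mapsto x+l$. Its reduced echelon basis would be $l$-periodic. This would give a linear relation over $\cP^{(2)}$ between the coordinates of $f$.

\smallskip
\emph{Progressions in $S$.} Let $h$ be the order of $J$, and let $Q$ range over the powers of $p^h$. Fix $\delta>0$ such that $3\delta p^h$ is smaller than the upper density of $S$. Fix $k_0\geq1/\delta$ as in Szemer\'edi's theorem. Every large $T$ satisfies $T\leq k_0Q<p^hT$ for some $Q$. Hence $|S\cap[0,k_0Q)|\geq3\delta k_0Q$ for infinitely many $Q$. For such a $Q$ and for $0\leq m<Q$, put
\[
S_m=\{1\leq k\leq k_0\mid m+kQ\in S\},\qquad y_m=(a+m)/Q .
\]
Then $\sum_m|S_m|\geq2\delta k_0Q$. So $|S_m|\geq\delta k_0$ for at least $\delta Q$ values of $m$.

Each $\Delta_l$ is the product of a power of $\eps$ and of a function which is holomorphic and nonzero at all but finitely many points of $[1,k_0+1]\times\{0\}$. Remove small intervals around these points and use compactness. We find that, for all but $o(Q)$ values of $m$, the functions $\Delta_l$ are holomorphic and nonzero at $(y_m+k,1/Q)$ for all $1\leq k,l\leq k_0$.

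For a suitable large $Q$, some $m$ has both properties. Then $S_m$ contains a progression $k_1,k_1+l,\dots,k_1+(\rho-1)l$. The vectors $v(\bX(y_m+k,1/Q))$, for $k$ in this progression, are linearly independent.

\smallskip
\emph{The functional equation.} We have $X(Qx)=A_Q(x)X(x)$, where $A_Q=A(z^{Q/p})\cdots A(z^p)A(z)$ is $1$-periodic. If $Qx\notin\Sigma$, then $A_Q$ and $X$ are regular at $x$. So, for $k\in S_m$,
\[
\bX(a+m+kQ,1)=\bigl(A_Q(y_m+i/Q)\bigr)_{0\leq i\leq r}\cdot\bX(y_m+k,1/Q).
\]
The first factor is invertible and does not depend on $k$. Left multiplication by it induces an invertible linear map on the vectors of monomials. The vectors $v(\bX(a+m+kQ,1))$, for $k$ in the progression, are therefore linearly independent.
\end{proof}

\subsection{Density theorem in the general case}

\begin{thm}\label{thm:main}
Let $A\in\GL_n(\CC(z))$ and let $X$ be a normalized solution. The matrix $M(x)=X(x)^{-1}X(x+1)$ takes its values in one connected component $\Gmon$ of $G$, and $G$ is generated by $\Gmon$ and $J$.

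Let $r\geq1$ and $a\in U$. Let $S\subset\NN$ be a set of positive upper density such that $a+m,\dots,a+m+r\notin\Sigma$ for all $m\in S$. Let $V$ be the Zariski closure of
\[
\bigl\{\bigl(M(a+m),\dots,M(a+m+r-1)\bigr)\bigm|m\in S\bigr\}
\]
in the Cartesian power $(\Gmon)^r$. If $x$ is transcendental over $\CC(z)(X)$, then $V=(\Gmon)^r$. Otherwise, $V$ has codimension exactly $r-1$. In particular, if $r=1$, then $V=\Gmon$ in all cases.
\end{thm}

\begin{proof}
The first paragraph was proved in Section \ref{sec:local}. Consider the system $\hat A=A\oplus(p)$, with normalized solution $\hat X=\diag(X,x)$. Its monodromy matrix is $\hat M=\diag(M,(x+1)/x)$. Its Galois group $\hat G\subset G\times\CC^\star$ projects onto both factors, and we denote by $\chi$ the second projection. Let $\hat W$ and $\hat V$ be the analogues of $W$ and $V$ for $\hat A$. By Propositions \ref{prop:twovar} and \ref{prop:special},
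\[
\dim\hat W\geq1+(r+1)(\dim\hat G-1).
\]

Consider the map $\hat W\to\hat V$ given by $(Y_0,\dots,Y_r)\mapsto(Y_k^{-1}Y_{k+1})_{0\leq k<r}$. A point of a fibre is determined by $Y_0$. This matrix lies in the coset $\hat X(a+m_0)\hat G$, where $m_0\in S$ is fixed. Let $y_k$ be the last diagonal entry of $Y_k$. On $\hat W$ we have $y_1-y_0=1$, that is,
\[
y_0\bigl(\chi(Y_0^{-1}Y_1)-1\bigr)=1 .
\]
So $y_0$ is constant on each fibre, and the fibres have dimension at most $\dim\ker\chi=\dim\hat G-1$. Thus $\dim\hat V\geq1+r(\dim\hat G-1)$. On the other hand, $(\chi,\dots,\chi)$ maps $\hat V$ into the curve parametrized by $\bigl(\frac{x+k+1}{x+k}\bigr)_{0\leq k<r}$. This gives the opposite inequality, so
\[
\dim\hat V=1+r(\dim\hat G-1).
\]

The projection $\hat V\to V$ is dominant. If $x$ is algebraic over $\CC(z)(X)$, then $\hat G\to G$ is finite by Proposition \ref{prop:trdeg}, and $\dim V=r\dim G-(r-1)$. Otherwise, $\dim\hat G=\dim G+1$. Since $\hat V$ lies in the product of $V$ and a curve, we get $\dim V\geq r\dim G$. As $(\Gmon)^r$ is irreducible, it equals $V$.
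\end{proof}

\begin{rem}
Three examples of rank $1$ show that $J$, the component $\Gmon$ and the exceptional case are all needed.
\begin{itemize}
\item For $A=(-1)$, we have $M=1$, $J=-1$ and $G=\{\pm1\}$.
\item For $p=3$ and $A=(z)$, we have $X=z^{1/2}$, $M=-1$ and $G=\{\pm1\}$, so $\Gmon\neq G^\circ$.
\item For $A=(p)$, we have $X=x$ and $M(x+1)=2-1/M(x)$.
\end{itemize}
When $a+\NN$ avoids $\Sigma$, the theorem says that a proper closed subset of $\Gmon$ contains $M(a+m)$ only for a set of integers $m$ of density zero. We do not know whether this set is always finite.
\end{rem}

The next result describes the group generated by the values of $M$ before any closure is taken.

\begin{prop}\label{prop:exact}
Let $U'\subset U$ be a nonempty open set on which $M$ is regular. The abstract group $\Gamma$ generated by $M(U')$ contains $N^\circ$.
\end{prop}

\begin{proof}
An arcwise connected subgroup of a Lie group is a Lie subgroup \cite{Yam50}. We apply this to the arc component of the identity in $\Gamma$, and we let $\fh$ be the largest complex subspace of its Lie algebra. This is a subalgebra of $\fg$, stable under $\Ad\Gamma$. It contains the values of $M^{-1}M'$ on $U'$, hence everywhere by analytic continuation.

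The connected Lie subgroup of $\Gamma$ with Lie algebra $\fh$ therefore contains $M(a)^{-1}M(b)$ whenever $M$ is regular at $a$ and $b$. In particular, $\Gamma$ contains all the values of $M$. By Theorem \ref{thm:main}, this Lie subgroup is Zariski-dense in $G^\circ$. A Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{Bor91}, so $\fh\supset[\fg,\fg]$.

Let $\ell$ be a linear form on $\fg$ which vanishes on $\fh$. It is invariant under $\Ad G^\circ$. Write $X=Tg$ as in Proposition \ref{prop:N}, let $l$ be a period of $T$, and put $y=\ell(g^{-1}g')=\ell(g'g^{-1})$. The logarithmic derivative of
\[
g(x)^{-1}g(x+l)=M(x)\cdots M(x+l-1)
\]
takes its values in $\fh$. Applying $\ell$, we get $y(x+l)=y(x)$, so $y\in\cB$. For $\xi=dg\,g^{-1}$, we have $\partial\xi=d(g'g^{-1})+[g'g^{-1},\xi]$. Hence $\partial(\ell(\xi))=dy=0$. By Proposition \ref{prop:torsion}, $\ell(\xi)=0$, and by Lemma \ref{lem:forms}(i), $\ell$ vanishes on $\fn$. Thus $\fn\subset\fh$.
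\end{proof}

\subsection{The regular singular case}

We use the notation of \cite[\S\S4--6]{Pou}. Let $\mathcal X$ be an object of the Tannakian category $\mathcal C_{E_0,E_\infty}$ of connection data, coming from a system $A$ which is regular singular at $0$, $1$ and $\infty$. We take $x$ as a coordinate on the universal cover of $\CC^\star$.

There are matrices $F_0(z)$, meromorphic on the unit disc, and $F_1(x)$, meromorphic on $\CC$, which transform $A$ into constant systems $A_0$ and $A_1$. The connection matrix is $\wM(x)=F_1(x)^{-1}F_0(z)$, for $\operatorname{Im}x>0$. Outside a discrete set $\widetilde{E_0}$, its values define morphisms $\Gamma_{0,x}:\omega_0\to\omega_1^{(x)}$ of the Galois groupoid. The local groupoids at $0$ and $1$ are denoted by $G_0$ and $G_1$.

The matrix $F_1$ is a frame, with $\kappa=1$ and $C=A_1=Jp^L$. By \eqref{eq:morph}, the basis $X=F_1x^L$ identifies $\omega$ with the functor $\omega_1^{(1)}$ of evaluation at $x=1$. If $H$ is a subgroupoid of the Galois groupoid, we denote by $H(\mathcal X)\subset G$ the image of its group of automorphisms of $\omega_1^{(1)}$.

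\begin{thm}\label{thm:rs}
Let $a\in U$ be such that $\operatorname{Im}a>0$ and $a+\NN$ avoids $\Sigma\cup\widetilde{E_0}$.
\begin{enumerate}
\item[(i)] If $H$ is generated by $G_1$ and the $\Gamma_{0,a+m}$, $m\in\NN$, then $H(\mathcal X)$ is Zariski-dense in $G$.
\item[(ii)] If $H$ is generated by $G_0$, $G_1$ and all the $\Gamma_{0,x}$, then $H(\mathcal X)=G$.
\item[(iii)] If $A_1=I_n$, the set $\{\wM(a)\wM(a+m)^{-1}\mid m\in\NN\}$ is Zariski-dense in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A_1=A_sA_u$ be the multiplicative Jordan decomposition. By \cite[\S4.3]{Pou}, the morphisms of $G_1$ from $\omega_1^{(1)}$ to $\omega_1^{(x)}$ act by the matrices $\gamma(A_s)A_u^\nu$. Here $\nu\in\CC$, and $\gamma$ is an endomorphism of the abstract group $\CC^\star$ with $\gamma(p)=x$. The choice $\gamma(\zeta p^\lambda)=x^\lambda$ and $\nu=\log x/\log p$ gives $x^L$. For $x=1$, the choice $\gamma(\zeta p^\lambda)=\zeta$ and $\nu=0$ gives $J$. Moreover,
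\[
M(x)=x^{-L}\,\wM(x)\,\wM(x+1)^{-1}\,(x+1)^L .
\]
In case (i), the group $H(\mathcal X)$ thus contains $J$ and all the $M(a+m)$, and Theorem \ref{thm:main} applies.

In case (ii), it contains the values of $M$ on an open set, hence $N^\circ$ by Proposition \ref{prop:exact}. It also contains the image of $G_0$, transported to $\omega_1^{(1)}$. This closed subgroup maps onto $G/N$, because $G/N$ is the Galois group of a constant system, which equals its local group at $0$. So $H(\mathcal X)$ contains a closed subgroup of finite index of $G$. Being dense, it equals $G$.

In case (iii), we have $J=I_n$ and $\wM(a)\wM(a+m)^{-1}=X(a)^{-1}X(a+m)$. We use the system $\hat A$ of the proof of Theorem \ref{thm:main}. When $m$ runs through a residue class modulo $|\hat G/\hat G^\circ|$, the matrices $\hat X(a)^{-1}\hat X(a+m)$ stay in one component of $\hat G$. They are dense in it, by Propositions \ref{prop:twovar} and \ref{prop:special} with $r=0$. Every component occurs, by Proposition \ref{prop:trdeg}. We conclude by projecting $\hat G$ onto $G$.
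\end{proof}

Assertion (i) implies the density theorem of \cite{Pou}. It uses neither $G_0$ nor any data at $\infty$.

\appendix
\section{A Lemma on Algebraic Groups}

\begin{lem}\label{lem:group}
Let $H$ be a connected complex linear algebraic group and let $N$ be a connected closed normal subgroup. Assume that $H/N$ is commutative, with unipotent part of dimension at most $1$. Let $\chi$ be a character of $H/N$, and let $\ell_0\in\fn^*$ satisfy $\ell_0\circ\Ad(a)=\chi(a)\ell_0$ for all $a\in H$. Then $\ell_0$ is the restriction to $\fn$ of $\dot\psi+\sum_jc_j\dot\chi_j$, where:
\begin{itemize}
\item $\psi$ is a regular function on $H$ with $\psi(ab)=\psi(a)+\chi(a)\psi(b)$;
\item the $\chi_j$ are characters of $H$, the $c_j$ are complex numbers, and the sum is empty if $\chi\neq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H=H_u\rtimes H_r$ be a Levi decomposition and put $N_u=N\cap H_u$. Choose an $H_r$-stable complement $\mathfrak v$ of $\fn_u$ in $\fh_u$. As $\dim\mathfrak v\leq1$, the set $H_1=\exp(\mathfrak v)H_r$ is a closed subgroup, and $H=N_u\rtimes H_1$.

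Since $\chi$ is trivial on $N$, the form $\ell_0$ vanishes on $[\fn,\fn]$. So $u\mapsto\ell_0(\log u)$ is additive on $N_u$. Define $\psi(ub)=\ell_0(\log u)$ for $u\in N_u$ and $b\in H_1$. This function satisfies the required identity. The identity implies that $\psi$ is additive on $N$, and that $\psi(aba^{-1})=\chi(a)\psi(b)$ for $a\in H$ and $b\in N$.

The form $\ell_1=\ell_0-\dot\psi|_{\fn}$ therefore satisfies $\ell_1\circ\Ad=\chi\ell_1$, and it vanishes on $\fn_u+[\fn,\fn]$. This subspace contains $[\fh,\fh]$, because $[\fh,\fh]\subset\fn$ and $[\fh_r,\fh_r]$ is perfect. Thus $\ell_1$ is $\Ad$-invariant, so it is zero if $\chi\neq1$. In all cases, it vanishes on $\fn\cap(\fh_u+[\fh,\fh])=\fn_u+[\fh,\fh]$. Hence it extends to a linear form on the Lie algebra of the torus $H/H_u[H,H]$. Such a form is a linear combination of differentials of characters.
\end{proof}

\begin{thebibliography}{vdPS97}

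\bibitem[ADH21]{ADH21} B. Adamczewski, T. Dreyfus and C. Hardouin. Hypertranscendence and linear difference equations. \emph{J. Amer. Math. Soc.}, 34:475--503, 2021.

\bibitem[Ax71]{Ax71} J. Ax. On Schanuel's conjectures. \emph{Ann. of Math.}, 93:252--268, 1971.

\bibitem[BCR13]{BCR13} J. P. Bell, M. Coons and E. Rowland. The rational-transcendental dichotomy of Mahler functions. \emph{J. Integer Seq.}, 16, 2013.

\bibitem[Bor91]{Bor91} A. Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.

\bibitem[DM82]{DM82} P. Deligne and J. S. Milne. Tannakian categories. In \emph{Lecture Notes in Math.} 900, pages 101--228. Springer, 1982.

\bibitem[Eti95]{Eti95} P. I. Etingof. Galois groups and connection matrices of $q$-difference equations. \emph{Electron. Res. Announc. Amer. Math. Soc.}, 1:1--9, 1995.

\bibitem[FP25]{FP25} C. Faverjon and M. Poulet. Computing basis of solutions of any Mahler equation. arXiv:2511.18877.

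\bibitem[FR25]{FR25} C. Faverjon and J. Roques. A purity theorem for Mahler equations. arXiv:2512.10661.

\bibitem[HS08]{HS08} C. Hardouin and M. F. Singer. Differential Galois theory of linear difference equations. \emph{Math. Ann.}, 342:333--377, 2008.

\bibitem[Pou21]{Pou} M. Poulet. A density theorem for the difference Galois groups of regular singular Mahler equations. arXiv:2012.14659, version of October 2021.

\bibitem[Ran92]{Ran92} B. Rand\'e. \emph{\'Equations fonctionnelles de Mahler et applications aux suites $p$-r\'eguli\`eres}. PhD thesis, Universit\'e Bordeaux 1, 1992.

\bibitem[Roq18]{Roq18} J. Roques. On the algebraic relations between Mahler functions. \emph{Trans. Amer. Math. Soc.}, 370:321--355, 2018.

\bibitem[Roq25]{Roq25} J. Roques. Frobenius method for Mahler equations. arXiv:2503.12995.

\bibitem[RS15]{RS15} J.-P. Ramis and J. Sauloy. The $q$-analogue of the wild fundamental group and the inverse problem of the Galois theory of $q$-difference equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 48:171--226, 2015.

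\bibitem[Sau03]{Sau03} J. Sauloy. Galois theory of Fuchsian $q$-difference equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 36:925--968, 2003.

\bibitem[Sau04a]{Sau04a} J. Sauloy. La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le gradu\'e associ\'e. \emph{Ann. Inst. Fourier}, 54:181--210, 2004.

\bibitem[Sau04b]{Sau04b} J. Sauloy. Algebraic construction of the Stokes sheaf for irregular linear $q$-difference equations. \emph{Ast\'erisque}, 296:227--251, 2004.

\bibitem[SS19]{SS19} R. Sch\"afke and M. F. Singer. Consistent systems of linear differential and difference equations. \emph{J. Eur. Math. Soc.}, 21:2751--2792, 2019.

\bibitem[Ste65]{Ste65} R. Steinberg. Regular elements of semisimple algebraic groups. \emph{Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem[Sze75]{Sze75} E. Szemer\'edi. On sets of integers containing no $k$ elements in arithmetic progression. \emph{Acta Arith.}, 27:199--245, 1975.

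\bibitem[vdPS97]{vdPS97} M. van der Put and M. F. Singer. \emph{Galois Theory of Difference Equations}. Lecture Notes in Math. 1666. Springer, 1997.

\bibitem[Yam50]{Yam50} H. Yamabe. On an arcwise connected subgroup of a Lie group. \emph{Osaka Math. J.}, 2:13--14, 1950.

\end{thebibliography}

\end{document}
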